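\documentclass[aps,pra,onecolumn,nopacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{(\ref{eq:#1})}
\newcommand{\eqname}[1]{\label{eq:#1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\lb}{\bar l}

\begin{document}

\title{Density correlations and dynamical Casimir emission in a strongly interacting Bose gas with a modulated scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density correlations created by a time-dependent scattering length are derived from the many-body Schr\"odinger equation of a one-dimensional gas of hard-core bosons. Neither the gas parameter nor the modulation amplitude has to be small, and no condensate or effective phonon Hamiltonian is assumed. The modulated gas is mapped exactly onto fermions with a Coulomb interaction proportional to the second time derivative of the scattering length. On hydrodynamic scales this leads to a closed formula for the structure factor, with an error bound that is uniform from zero temperature up to any fixed multiple of the degeneracy temperature. At low temperature the formula establishes the picture of phonon pair emission. At finite degeneracy that picture fails: the moving correlation peaks spread ballistically and decay as $1/t$. Their shape after a short ramp of any amplitude is obtained in closed form.
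\end{abstract}

\maketitle

When the interaction between the atoms of a quantum fluid is varied in time, its zero-point and thermal fluctuations are converted into pairs of counter-propagating phonons. Carusotto, Balbinot, Fabbri and Recati~\cite{CBFR} showed how this dynamical Casimir emission appears in the density correlation function of a dilute condensate. After a slow ramp of the scattering length they found peaks that move rigidly at twice the sound speed and are amplified by a finite temperature. Pair emission and the associated density oscillations have since been observed~\cite{Jaskula,Hung,Viermann}.

That theory rests on the Bogoliubov approximation. Microscopic derivations of this approximation, such as~\cite{PPS}, require weak interactions, as do studies of its nonlinear corrections~\cite{Robertson}. For strongly interacting one-dimensional gases, ramps are usually treated by postulating a Luttinger Hamiltonian with time-dependent parameters~\cite{Dora,Bernier,Chudzinski}. Generalized hydrodynamics goes further~\cite{Bastianello,Doyon,Ruggiero}, but assumes local relaxation. Exact results concern special time dependences of the coupling~\cite{Gritsev,Hartwig} or sudden quenches, such as the one from free to impenetrable point bosons~\cite{Kormos}. For hard rods of finite length, exact correlations have recently been found in stationary states~\cite{GP}, including the one reached after a sudden quench~\cite{GKP}. We know of no derivation of the Casimir correlations from the Schr\"odinger equation of a strongly interacting gas under a general modulation.

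Here we give such a derivation for hard rods. It covers every gas parameter below close packing, every smooth modulation profile, and both the quantum and the thermal regime. Its scope is the hydrodynamic limit, in which the wavelength and the duration of the modulation grow in proportion to the size of the system.

Section~\ref{sec:system} introduces the model and its exact fermionic form. The main result is stated in Sec.~\ref{sec:theory} and reduced there to a single estimate, which is proved in Sec.~\ref{sec:control}. The phonon limit and the regime of finite degeneracy are worked out in Secs.~\ref{sec:phonon} and~\ref{sec:thermal}. Section~\ref{sec:ramp} solves the case of a short ramp, and Sec.~\ref{sec:conclu} concludes.

\section{The physical system and the fermionic description}
\label{sec:system}

We take $N$ bosons on a ring of length $L$, at density $n=N/L$, and set $\hbar$, $k_B$ and the atomic mass to one. The wave function obeys the free Schr\"odinger equation when all distances exceed $a(t)$, and vanishes at contact. The diameter $a(t)$ is the one-dimensional scattering length. The free fraction of the ring and the zero-temperature sound speed are~\cite{Nagamiya,Mazzanti}
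\begin{equation}
s(t)=1-na(t)\in(0,1],\qquad c(t)=\pi n/s(t)^2 .
\end{equation}
For $t\le0$ these have constant values $s_0,c_0$, and the gas is in canonical equilibrium at temperature $T$. The degeneracy temperature is $T_F=\pi^2n^2/2s_0^2$, and we write $\tau=T/T_F$. Density correlations are described by
\begin{equation}
S(k,t)=\frac1N\Big\langle\Big|\sum_je^{-ikx_j}\Big|^2\Big\rangle,\qquad
g^{(2)}(x,t)=1-\frac1N+\frac1N\sum_{k\neq0}[S(k,t)-1]\,e^{ikx},
\eqname{g2}
\end{equation}
where $k=2\pi m/L$ with integer $m$.

Label the atoms in order along the ring, with $x_{j+N}=x_j+L$. Define a center-of-mass angle $X$, displacements $w_j$ with $\sum_jw_j=0$, and angles $y_j$ by
\begin{equation}
\frac{2\pi x_j}{L}=X+\frac{2\pi}{N}\Big(j-\frac{N+1}{2}\Big)+s\,w_j,\qquad
y_j=X+\frac{2\pi}{N}\Big(j-\frac{N+1}{2}\Big)+w_j .
\eqname{map}
\end{equation}
Then $2\pi(x_{j+1}-x_j-a)/L=s(y_{j+1}-y_j)$, so the $y_j$ are impenetrable points on a fixed circle. In other words, changing $a$ simply dilates the space of relative coordinates. We can therefore use the transformation for a dilating cavity~\cite{BerryKlein},
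\begin{equation}
\Psi(x,t)=s^{-(N-1)/2}\exp\Big[\frac{iL^2}{8\pi^2}\,s\dot s\,|w|^2\Big]\Phi(y,t),
\end{equation}
with $|w|^2=\sum_jw_j^2$. Writing $P=-i\partial_X$, substitution gives
\begin{equation}
i\partial_t\Phi=\frac{2\pi^2}{L^2}\Big(\frac{P^2}{N}-\frac{\Delta_w}{s^2}\Big)\Phi+\frac{L^2}{8\pi^2}\,s\ddot s\,|w|^2\,\Phi .
\eqname{cavity}
\end{equation}
Since $\Phi$ vanishes when two angles meet, it extends to an antisymmetric function~\cite{Girardeau}. The resulting fermions have momenta $p\in\mathbb Z+(N+1)/2$.

The potential $|w|^2$ appears to depend on the ordering, but it is the energy of a one-dimensional Coulomb gas~\cite{Kunz}. With $\rho_l=\sum_je^{-ily_j}$,
\begin{equation}
U\equiv\frac12\sum_{l\ge1}\frac{|\rho_l|^2}{l^2}=\frac N4|w|^2+\frac{\pi^2}{12}.
\eqname{U}
\end{equation}
To check this, use $\sum_{l\ge1}\cos(lx)/l^2=\pi^2/6-\pi x/2+x^2/4$ for $0\le x\le2\pi$. The linear and quadratic terms in the ordered $y_j$ then agree on the two sides, and the constant is fixed at $w=0$.

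Let $K$ be $\sum_jp_j^2/N$ minus its ground-state value, and measure time by $\theta=(2\pi/L)\int_0^tc\,dt'$. Up to a global phase, \eq{cavity} becomes
\begin{equation}
i\partial_\theta\Phi=\Big[K-(1-s^2)\frac{P^2}{N^2}+\lambda(\theta)\,U\Big]\Phi,\qquad
\lambda=\Big(\frac{L}{2\pi c}\Big)^2\frac{\ddot s}{s}=-s\,\frac{d^2}{d\theta^2}\frac1s .
\eqname{exact}
\end{equation}
This equation is exact for all $N$ and all modulation speeds. The fermions interact only while $\ddot a\ne0$.

The initial eigenstates are Slater determinants $|I\rangle$, labeled by sets $I$ of $N$ momenta. Their thermal weights are
\begin{equation}
\pi_I\propto\exp\Big\{-\frac{K_I-(1-s_0^2)P_I^2/N^2}{\Theta}\Big\},\qquad
\Theta=\frac{TL}{2\pi c_0}=\frac{N\tau}{4}.
\eqname{Gibbs}
\end{equation}
We abbreviate $D=1+\Theta$. As $P$ is conserved, the $P^2$ term in \eq{exact} only multiplies each evolving eigenstate by a phase. We drop it and call $\UU(\theta)$ the propagator of $K+\lambda U$.

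It remains to express the physical density. Regard $\sum_je^{-ikx_j}$ as a function of $s$ at fixed $X,w$. For $0<m<N$ it vanishes at $s=0$ and equals $\rho_m$ at $s=1$, and its second derivative is at most $m^2|w|^2$ in modulus. Linear interpolation gives
\begin{equation}
\Big|\sum_je^{-ikx_j}-s\rho_m\Big|\le\frac{m^2U}{2N}.
\eqname{phys}
\end{equation}

\section{The theoretical framework}
\label{sec:theory}

From now on $s(\theta)$ is a fixed, three times continuously differentiable profile, constant for $\theta\le0$. We also fix $m\ge1$, $\theta_{\max}$ and $\tau_{\max}$, and consider $0\le\theta\le\theta_{\max}$, $0\le\tau\le\tau_{\max}$ and large $N$. Constants $C$ and those implied by $O(\cdot)$ may depend on the fixed data, but not on $N$, $T$ or $\theta$.

The size of an operator $O$, which may depend on $I$, will be measured in the evolving state:
\begin{equation}
\|O\|_\theta^2=\sum_I\pi_I\,\big\|O\,\UU(\theta)|I\rangle\big\|^2 .
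\end{equation}
Integrating the Heisenberg equation gives
\begin{equation}
\|O\|_\theta\le\|O\|_0+\int_0^\theta\big\|\partial_{\theta'}O+i[K+\lambda U,O]\big\|_{\theta'}\,d\theta' .
\eqname{Heis}
\end{equation}
At fixed $N$, $U$ is bounded and $\lambda$ is continuously differentiable, so the evolution preserves the domain of $K$.

\subsection{The time evolution of density operators}

In terms of fermionic operators $c_p$, define
\begin{equation}
A_l(\alpha)=\sum_je^{-ily_j-i\alpha p_j}=\sum_pe^{-i\alpha(p-l/2)}c^\dagger_{p-l}c_p ,
\end{equation}
so that $\rho_l=A_l(0)$ and $A_l(\alpha)^\dagger=A_{-l}(-\alpha)$. Acting on plane waves one finds
\begin{align}
e^{iK\theta}A_l(\alpha)e^{-iK\theta}&=A_l(\alpha+2l\theta/N),\eqname{free}\\
[A_l(\alpha),A_{l'}(\alpha')]&=2i\sin\frac{\alpha l'-\alpha'l}{2}\,A_{l+l'}(\alpha+\alpha').\eqname{comm}
\end{align}
In particular each $A_l(\alpha)$ commutes with its adjoint, and we write $|A|^2=A^\dagger A$. From \eq{U} and \eq{comm},
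\begin{equation}
i[U,A_m(\alpha)]=-\sum_{l\ne0}b_l\,\{\rho_l,A_{m-l}(\alpha)\},\qquad b_l=\frac{\sin(\alpha l/2)}{2l^2}.
\eqname{UA}
\end{equation}
For $|\alpha|\le C/N$ we have $|b_l|\le C\lb/(Nl^2)$, where $\lb=\min(|l|,N)$.

The term $l=m$ contains the macroscopic operator $A_0(\alpha)$. We split off its initial eigenvalue $A_0^I(\alpha)=\sum_{p\in I}e^{-i\alpha p}$ and collect everything else in
\begin{equation}
R=\sum_{l\ne0,m}b_l\{\rho_l,A_{m-l}(\alpha)\}+b_m\{\rho_m,A_0(\alpha)-A_0^I(\alpha)\}.
\eqname{R}
\end{equation}
Now put $\alpha=2m(\theta-\theta')/N$ and differentiate $\UU^\dagger(\theta')A_m(\alpha)\UU(\theta')$ with respect to $\theta'$. The kinetic term cancels by \eq{free}. The vector $\xi_I=\UU^\dagger\rho_m\UU|I\rangle$ therefore obeys the exact equation
\begin{equation}
\xi_I(\theta)={\sum_p}'e^{-i\Omega_p\theta}c^\dagger_{p-m}c_p|I\rangle
-\int_0^\theta\!\lambda(\theta')\Big[\chi_I(\theta-\theta')\,\xi_I(\theta')+\UU^\dagger(\theta')R\,\UU(\theta')|I\rangle\Big]d\theta',
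\eqname{xi}
\end{equation}
with
\begin{equation}
\Omega_p=\frac{m(2p-m)}{N},\qquad
\chi_I(\theta)=\frac{\sin(m^2\theta/N)}{m^2}\sum_{p\in I}e^{-2imp\theta/N}.
\end{equation}
The primed sum runs over $p\in I$ with $p-m\notin I$. We call the number of its terms $\sigma_m(I)$.

\subsection{The density correlation function}

Our main result is that $R$ can be neglected at every temperature. Let $\varphi_{I,p}$ solve the scalar equation
\begin{equation}
\varphi_{I,p}(\theta)=e^{-i\Omega_p\theta}-\int_0^\theta\chi_I(\theta-\theta')\,\lambda(\theta')\,\varphi_{I,p}(\theta')\,d\theta' .
\eqname{Volterra}
\end{equation}
\emph{Then, uniformly for $0\le\theta\le\theta_{\max}$ and $0\le T\le\tau_{\max}T_F$, the exact structure factor satisfies}
\begin{equation}
\boxed{\;N\,S(k,t)=s(t)^2\sum_I\pi_I{\sum_p}'|\varphi_{I,p}(\theta)|^2+O\big(N^{-1/8}D\big).\;}
\eqname{main}
\end{equation}
The natural size of $NS$ is $D$, so $N^{-1/8}$ is a relative error. The proof gives the better rates $N^{-1/2}$ for bounded $\Theta$ and $N^{-1/2}\ln N$ for fixed $\tau>0$. The average over $I$ is evaluated in Secs.~\ref{sec:phonon} and~\ref{sec:thermal}.

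The next section proves that, for $|\alpha|\le C/N$,
\begin{equation}
\|R\|_\theta+N^{-1}\|U\|_\theta\le CN^{-1/8}\sqrt D,\qquad \sum_I\pi_I\,\sigma_m(I)\le CD .
\eqname{key}
\end{equation}
These bounds imply \eq{main} as follows. Without $R$, the solution of \eq{xi} is $\sum_p'\varphi_{I,p}\,c^\dagger_{p-m}c_p|I\rangle$, and the vectors in this sum are orthonormal. Since $|\chi_I(\theta)|\le\theta$ for every $I$, Gronwall's inequality gives $|\varphi_{I,p}|\le C$. The thermal root-mean-square norm of this solution is therefore at most $C\sqrt D$. By the same inequality, restoring $R$ changes it by at most $CN^{-1/8}\sqrt D$. Using \eq{phys} and squaring yields \eq{main}.

\section{Control of the nonlinear terms}
\label{sec:control}

\subsection{Particles and holes}

We count excitations relative to the Fermi sea $|p|<N/2$, as in rigorous work on bosonization~\cite{BNPSS}. Let $\nu_p=1$ if level $p$ carries a particle outside the sea or a hole inside it, and $\nu_p=0$ otherwise. With $d_p=\big||p|-N/2\big|$,
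\begin{equation}
\NN=\sum_p\nu_p,\qquad K=\sum_p\epsilon_p\nu_p,\qquad
\epsilon_p=\frac{|p^2-N^2/4|}{N}\ge\max\Big(\frac{d_p}{2},\frac{d_p^2}{N}\Big).
\eqname{eps}
\end{equation}
The following bounds will be used repeatedly:
\begin{equation}
\NN^2\le16K,\qquad \NN\le2N,\qquad P^2/N^2\le K,\qquad \sigma_l(I)\le\lb+\NN_I .
\eqname{basic}
\end{equation}
The first holds because each value $d_p=\frac12,\frac32,\dots$ occurs at most four times. The second holds because there are at most $N$ holes. The third says that consecutive momenta have the smallest variance. For the last, a transition $p\to p-l$ starts from an excited particle, ends in a hole, or is one of the $\lb$ transitions out of the sea.

By \eq{basic}, the numerator in the exponent of \eq{Gibbs} is at least $s_0^2K_I$, and it vanishes in the ground state. Hence
\[
\sum_I\pi_Ie^{s_0^2K_I/2\Theta}\le\prod_p\big(1+e^{-s_0^2d_p/4\Theta}\big)\le e^{C\Theta}.
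\]
For a suitable constant $C_1$, this gives
\begin{equation}
\sum_I\pi_IK_I^2\le CD^4,\qquad
\sum_{K_I>C_1\Theta^2}\pi_IK_I^2\le C .
\eqname{tails}
\end{equation}
The second bound in \eq{key} follows from \eq{basic} and \eq{tails}.

For $l\ne0$, write $A_l(\alpha)=M+B+B'^\dagger$. Here $M$ moves one particle or hole. Each of $B,B'$ is a sum of $\lb$ terms that annihilate disjoint particle-hole pairs, with coefficients of modulus one. Since $M$ is the second quantization of an operator of norm at most one, and by the Cauchy--Schwarz inequality together with $[B,B^\dagger]\le\lb$,
\begin{equation}
\|M\psi\|\le\|\NN\psi\|,\qquad
\|B\psi\|,\ \|B^\dagger\psi\|\le\lb^{1/2}\,\|(\NN+1)^{1/2}\psi\| .
\eqname{MB}
\end{equation}
The same holds for $B'$. These operators change $\NN$ by $0$ or $\pm2$, so the bounds can be iterated.

\subsection{Low temperatures: $D\le N^{1/4}$}

Let $Z$ be $\sum_{l\ne0,m}\beta_l\{\rho_l,A_{m-l}(\alpha)\}$ minus its ground-state average. The coefficients $\beta_l$ are arbitrary, and $m=0$ is allowed. We claim that
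\begin{equation}
\|Z\psi\|\le C\Big[\Big(\sum_l|\beta_l|^2\lb^{\,2}\Big)^{1/2}+\sum_l|\beta_l|\,\lb^{1/2}\Big]\,\|(K+1)\psi\| .
\eqname{Z}
\end{equation}
Terms containing a factor $M$ are covered by the second sum, by \eq{MB} and $\NN^2\le16K$. In the other terms, move the creation operators to the left. Each commutator is a constant, which has been subtracted, plus a one-body operator bounded by $\NN$. These too are covered by the second sum.

What remains is a fixed number of normal-ordered quartic operators. In each, the pair coming from $\rho_l$ determines $l$. The array $\kappa$ of coefficients thus has $\|\kappa\|_2^2\le C\sum_l|\beta_l|^2\lb^{\,2}$. A quartic operator $W$ with $r$ creation operators obeys
\[
|\langle\psi',W\psi\rangle|\le\|\kappa\|_2\,\|\NN^{r/2}\psi'\|\,\|\NN^{2-r/2}\psi\|
\]
by Cauchy--Schwarz. Hence $\|W\psi\|\le\|\kappa\|_2\|(\NN+4)^2\psi\|$, which proves \eq{Z}.

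Next we bound the energy. Split $U=U_<+U_>$ into the modes $l\le\Lambda$ and $l>\Lambda$, and let $\tilde U_>$ be $U_>$ minus its ground-state average. By \eq{Z}, $\|\tilde U_>\psi\|\le C\Lambda^{-1/2}\|(K+1)\psi\|$. For a sufficiently large fixed $\Lambda$, the operator $\mathcal E=K+1+\lambda\tilde U_>$ therefore satisfies
\[
\tfrac12\|(K+1)\psi\|\le\|\mathcal E\psi\|\le\tfrac32\|(K+1)\psi\| .
\]
Its Heisenberg derivative is $\lambda'\tilde U_>+i\lambda[U_<,K]$.

For $|l|\le\Lambda$, consider $J_l=[\rho_l,K]=N^{-1}\sum_pl(2p-l)c^\dagger_{p-l}c_p$. Its pair terms are bounded. Its other terms move one excitation, with squared amplitude at most $C(1+\epsilon_p/N)$. Cauchy--Schwarz over the $\NN$ excitations gives
\[
\|J_l\psi\|^2\le C\langle\psi,[1+\NN(\NN+K/N)]\psi\rangle\le C\langle\psi,(K+1)\psi\rangle .
\]
With \eq{MB} this yields $\|\rho_{-l}J_l\psi\|\le C\|(K+1)\psi\|$. Reordering the two factors costs only $[\rho_{-l},J_l]=-2l^2$. Hence $\|[U_<,K]\psi\|\le C\|(K+1)\psi\|$. Applying \eq{Heis} and Gronwall's inequality to $\mathcal E$, we obtain
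\begin{equation}
\|K+1\|_\theta\le C\|K+1\|_0\le CD^2 .
\end{equation}

For $\beta_l=b_l$, the bracket in \eq{Z} is $O(N^{-1/2})$. The last term of \eq{R} is $O(D^2/N)$, because $|A_0-A_0^I|\le\NN+\NN_I$. Finally, the ground-state average of $U$ is $\frac12\sum_{l\ge1}\lb/l^2=O(\ln N)$, so $\|U\|_\theta\le C(\ln N+D^2)$. The left side of the first bound in \eq{key} is thus at most $CN^{-1/2}D^2$. This suffices for $D\le N^{1/4}$.

\subsection{High temperatures: $D>N^{1/4}$}

Here the excitation energy is too large to control $R$. We use instead the \emph{change} of $K$, through
\begin{equation}
Y(\theta)=1+\Theta^{-1}\|K-K_I\|_\theta .
\end{equation}
Throughout this subsection $\frac12N^{1/4}\le\Theta\le CN$, and we set $V_l=\Theta+\lb$.

\emph{Step 1: $Y$ controls fourth moments.} We show that, for all $l\ne0$ and all $\alpha$,
\begin{equation}
\big\||A_l(\alpha)|^2\big\|_\theta\le CV_l\,Y(\theta).
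\eqname{fourth}
\end{equation}
It is enough to bound $\|H^2\|_\theta$, where $H$ is the real or the imaginary part of $A_l(\alpha)$.

First consider an eigenstate. After a change of phases of the plane waves, $\langle I|e^{\gamma H}|I\rangle$ for real $\gamma$ is the determinant of the positive matrix $\langle p|e^{\gamma\cos ly}|p'\rangle$, with $p,p'\in I$. Divide $I$ into its $\sigma_l(I)$ maximal arithmetic progressions of step $l$. By Fischer's inequality the determinant is at most the product of the determinants of the diagonal blocks. Each block is a Toeplitz matrix with symbol $e^{\gamma\cos y}$. These determinants increase with the size of the block to the strong Szeg\H{o} limit $e^{\gamma^2/4}$~\cite{Simon}. Thus $\langle I|e^{\gamma H}|I\rangle\le e^{\gamma^2\sigma_l(I)/4}$. Optimizing over $\gamma$, the projector $\Pi_x$ onto $H^2>x$ obeys
\begin{equation}
\big\|\Pi_x|I\rangle\big\|^2\le2e^{-x/\sigma_l(I)} .
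\eqname{gauss}
\end{equation}

We now transfer this bound to the evolved state. Let $Q$ project onto $K\le2C_1\Theta^2$, where $\sigma_l\le C_2V_l$ by \eq{basic}. Fix $E>0$ and let $Q_b$ project onto $K\le b\Theta+E$. Group the initial states by their momentum $P$ and by the integer $b$ with $(b-1)\Theta<K_I\le b\Theta$. Within a group, $\pi_I=z_Pe^{-K_I/\Theta}\le z_Pe^{1-b}$, with $z_P$ depending only on $P$. The vectors $\UU|I\rangle$ of a group are orthonormal and have momentum $P$, so
\[
\sum_{I\in(P,b)}\big\|\Pi_xQQ_b\,\UU|I\rangle\big\|^2
\le\sum_{P_{I'}=P,\ K_{I'}\le b\Theta+E}\big\|\Pi_xQ|I'\rangle\big\|^2 .
\]
Multiply by $z_Pe^{1-b}$ and sum over $b$ and $P$. Each $I'$ receives a total weight of at most $Ce^{E/\Theta}\pi_{I'}$. On the range of $1-Q_b$ one has $K-K_I>E$. With \eq{gauss} we conclude that
\[
\|\Pi_xQ\|_\theta^2\le2\,\|\mathbf 1_{K-K_I>E}\|_\theta^2+Ce^{E/\Theta}e^{-x/C_2V_l}.
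\]
Choosing $E=x\Theta/(2C_2V_l)$ and integrating against $2x\,dx$ gives $\|H^2Q\|_\theta\le CV_lY$.

For $\psi$ in the range of $1-Q$, the bounds \eq{MB} and \eq{basic} give
\[
\|H^2\psi\|\le C\|(\NN+1)(\NN+\lb)\psi\|\le C(V_l/\Theta)\|K\psi\| .
\]
On that range $K\le2(K-K_I)$, unless $K_I>C_1\Theta^2$. By \eq{tails}, $\|K(1-Q)\|_\theta\le2\|K-K_I\|_\theta+C\le C\Theta Y$. This completes the proof of \eq{fourth}. Summing over $l$, we also get
\begin{equation}
\|U\|_\theta\le C\Theta Y,\qquad \|U_>\|_\theta\le C(\Theta/\Lambda+\ln N)\,Y,
\eqname{Ubound}
\end{equation}
with $C$ independent of $\Lambda$.

\emph{Step 2: a bound on the Coulomb force.} For $|\alpha|\le C/N$ we claim
\begin{equation}
\|[U,A_l(\alpha)]\psi\|\le C\|U^{1/2}\psi\| .
\eqname{Lip}
\end{equation}
The commutator equals $\sum_je^{-ily_j-i\alpha p_j}\,\delta_jU$, where $\delta_jU$ is the change of $U$ when particle $j$ is shifted by $\alpha$. By Cauchy--Schwarz it suffices to prove $\sum_j(\delta_jU)^2\le CU/N$.

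Suppose that the shift carries particle $j$ past $r_j$ others. Its displacement $w$ then changes by at most $|\alpha|+2\pi r_j/N$. Since $\partial U/\partial y_j=Nw_j/2$,
\[
|\delta_jU|\le C\big[\,|w_j|+(1+r_j)/N\,\big].
\]
Cut the circle into equal arcs of length between $|\alpha|$ and $C/N$. If an arc holds $q$ particles, their reference positions $y_j-w_j$ are spaced by $2\pi/N$. Therefore
\[
\Big(\frac{2\pi}{N}\Big)^2\frac{q^3-q}{12}\le\frac{Cq}{N^2}+2\sum_{j\in{\rm arc}}w_j^2 .
\]
A particle can only pass others in its own arc or the next one. Hence $\sum_jr_j^2\le4\sum_{\rm arcs}q^3\le C(N+N^2|w|^2)$, and the claim follows from \eq{U}.

\emph{Step 3: $Y$ stays bounded.} Let $1\le l\le\Lambda$ and $A=A_l(\alpha)$ with $\alpha=2l(\theta-\theta')/N$. The Heisenberg derivative of $|A|^2$ with respect to $\theta'$ is $i\lambda$ times
\[
[U,|A|^2]=[U,A^\dagger]A+[U,A]A^\dagger+[A^\dagger,[U,A]] .
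\]
By \eq{Lip}, the first term is controlled by $\|U^{1/2}A\|_{\theta'}$. Writing $A^\dagger UA=|A|^2U+A^\dagger[U,A]$, we find
\[
\|U^{1/2}A\|_{\theta'}^2\le\big\||A|^2\big\|_{\theta'}\|U\|_{\theta'}+C_\Lambda\|A\|_{\theta'}\|U^{1/2}\|_{\theta'}\le C_\Lambda\Theta^2Y^2 .
\]
The second term is treated in the same way. For the third, \eq{comm} and \eq{UA} give
\[
[A^\dagger,[U,A]]=2\sum_{q\neq0}\frac{\sin^2(\alpha q/2)}{q^2}\Big(|A_{l-q}(\alpha)|^2-|\rho_q|^2\Big).
\]
Each coefficient is at most $C_\Lambda/N^2$, and their sum is at most $C_\Lambda/N$. We use $|A_0|^2\le N^2$ for $q=l$ and \eq{fourth} for all other operators, and obtain the bound $C_\Lambda Y$. Now \eq{Heis}, with $Y(0)=1$, yields
\[
\|U_<\|_\theta\le C_\Lambda\Theta\Big(1+\int_0^\theta Y\Big).
\]
Since $\lambda(0)=0$, the same inequality \eq{Heis} gives $\|K+\lambda U-K_I\|_\theta\le C\int_0^\theta\|U\|_{\theta'}d\theta'$. Combining these two bounds with \eq{Ubound},
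\[
Y(\theta)\le C_\Lambda\Big(1+\int_0^\theta Y\Big)+C\Big(\frac1\Lambda+\frac{\ln N}{\Theta}\Big)Y(\theta).
\]
For a large fixed $\Lambda$ and large $N$, the last term is at most $Y/2$. Gronwall's inequality gives $Y\le C$.

\emph{Step 4: the remainder.} Let $A$ be $A_{l'}(\alpha)$ or $A_0(\alpha)-A_0^I(\alpha)$, with $|\alpha|\le C/N$. By \eq{comm}, the commutators of $A$ and $A^\dagger$ with $\rho_{\pm l}$ have operator norm at most $C\lb$. Cauchy--Schwarz applied to
\[
A^\dagger|\rho_l|^2A=|\rho_l|^2|A|^2+[A^\dagger,\rho_l^\dagger]\rho_lA+\rho_l^\dagger[A^\dagger,\rho_l]A
\]
then gives
\begin{equation}
\|\{\rho_l,A\}\|_\theta\le C\big\||\rho_l|^2\big\|_\theta^{1/2}\,\big\||A|^2\big\|_\theta^{1/2}+C\lb .
\eqname{prod}
\end{equation}
By \eq{fourth}, the sum in \eq{R} is therefore at most
\[
C\sum_{l\ne0}\frac{\lb\,V_l}{Nl^2}\le C\delta,\qquad \delta=1+\frac{\Theta\ln N}{N}.
\]
The same estimate applied to \eq{UA} with $m=0$ gives $\|[U,A_0]\|_\theta\le C\delta$. As $A_0$ commutes with $K$, \eq{Heis} implies $\|A_0-A_0^I\|_\theta\le C\delta$. This difference has operator norm at most $2N$. By \eq{prod}, the last term of \eq{R} is then at most $CN^{-1}[(\Theta N\delta)^{1/2}+1]\le C\delta$.

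Finally, $\|U\|_\theta/N\le C$ by \eq{Ubound}, and $\delta\le CN^{-1/8}\sqrt D$ in the present range of $D$. This completes the proof of \eq{key}, and hence of \eq{main}.

\section{Phonon limit}
\label{sec:phonon}

For $T\ll T_F$ the formula \eq{main} reduces to a single oscillator equation. Changing one occupation number changes $\chi_I$ by $O(1/N)$, so
\[
\chi_I(\theta)=\frac{\sin m\theta}{m}+O\Big(\frac{1+\NN_I}{N}\Big),\qquad |\Omega_p|=m+O\Big(\frac{d_p}{N}\Big).
\]
It follows that $|\varphi_{I,p}|^2=|\varphi|^2+O((d_p+\NN_I)/N)$, where
\[
\varphi''+(m^2+\lambda)\varphi=0,\qquad \varphi(0)=1,\quad\varphi'(0)=-im .
\]
By \eq{eps} and \eq{basic}, the errors add up to $O((K_I+1)/N)$ in the primed sum. The leading term of \eq{main} is thus $s^2|\varphi|^2\bar\sigma+O(D^2/N)$, where $\bar\sigma$ is the thermal average of $\sigma_m$.

This average is fixed by the $f$-sum rule. Sum over all pairs $(I,I')$ related by a move $p\to p-m$. Because $\sigma_m=\sigma_{-m}$ and $\Omega_{p+m}-\Omega_p=2m^2/N$,
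\[
\sum(\pi_{I'}+\pi_I)=2\bar\sigma,\qquad\sum(\pi_{I'}-\pi_I)\,\Omega_p=2m^2 .
\]
By \eq{Gibbs} and \eq{basic}, $\pi_{I'}-\pi_I=(\pi_{I'}+\pi_I)\tanh(\Delta/2\Theta)$ with $\Delta=\Omega_p+O((1+\sqrt K)/N)$. Here $K$ may be evaluated in either state. For all real $x$ one has $|\tanh(x/2\Theta)-\tanh(m/2\Theta)|\le C|x-m|/D$, and also $\tanh(m/2\Theta)\le C/D$. Hence
\[
\Omega_p\tanh\frac{\Delta}{2\Theta}=m\tanh\frac{m}{2\Theta}+O\Big(\frac{(d_p+\sqrt K)(1+d_p/N)}{ND}\Big).
\]
The errors add up to $O((K+1)/ND)$ for each state, by \eq{eps} and \eq{basic}. This gives $\bar\sigma=m\coth(m/2\Theta)+O(D^2/N)$.

Setting $f_k=s\varphi/s_0$ and returning to physical time, we arrive at
\begin{equation}
S(k,t)=\frac{k}{2c_0}\coth\Big(\frac{c_0k}{2T}\Big)\,|f_k(t)|^2\,\Big[1+O\big(N^{-1/8}+T/T_F\big)\Big],
\eqname{phonon}
\end{equation}
where
\begin{equation}
\ddot f_k+c(t)^2k^2f_k=0,\qquad f_k=e^{-ic_0kt}\ \text{ for } t\le0 .
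\end{equation}
The error can be written in relative form because the conserved Wronskian keeps $f_k$ away from zero.

Once the sound speed has reached a final value $c_1$, we can write $f_k=(c_0/c_1)^{1/2}(C_+e^{-ic_1kt}+C_-^*e^{ic_1kt})$, with $|C_+|^2-|C_-|^2=1$. In terms of the initial Bose occupation $n_k^{\rm th}$,
\begin{equation}
S(k,t)\simeq\frac{k}{2c_1}\,(2n^{\rm th}_k+1)\Big[1+2|C_-|^2+2\,{\rm Re}\big(C_+C_-e^{-2ic_1kt}\big)\Big].
\end{equation}
This is the long-wavelength pair-emission formula of~\cite{CBFR}, with the exact hard-rod sound speed. It is also what a time-dependent Luttinger Hamiltonian predicts~\cite{Dora,Bernier,Chudzinski}. Equation \eq{phonon} shows that it is asymptotically exact for the microscopic gas, including the vacuum contribution at $T=0$.

\section{Finite degeneracy}
\label{sec:thermal}

Now let $N\to\infty$ at fixed $\tau>0$. The boost $I\to I+J$, with integer $J$, only multiplies the solutions of \eq{Volterra} by a phase. It also leaves $K-P^2/N^2$ unchanged. Summing \eq{Gibbs} over boosts produces the factor $\sum_Je^{-s_0^2(J+P/N)^2/\Theta}$. By Poisson summation, this is independent of $P$ up to a relative error $O(e^{-\pi^2\Theta})$. We may therefore set $s_0=1$ in \eq{Gibbs} at fixed $\Theta$, which gives the canonical ideal Fermi gas.

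For that gas we use the standard equivalence of ensembles. The distribution of $v=2p/N$ converges in probability to $F(v)\,dv/2$, where
\begin{equation}
F(v)=\frac{1}{e^{(v^2-\mu)/\tau}+1},\qquad\int F\,dv=2 .
\end{equation}
The probability that $p$ is occupied and $p-m$ is empty converges to $F(1-F)$. Define
\begin{equation}
G(v)=\tfrac12F(1-F),\qquad
\hat G(\zeta)=\int G\cos(v\zeta)\,dv,\qquad
h(\zeta)=\frac\zeta2\int F\cos(v\zeta)\,dv .
\end{equation}
Then $\chi_I(\theta)\to h(m\theta)/m$. We use as time variable the acoustic phase $\zeta=m\theta=k\int_0^tc\,dt'$, denote derivatives with respect to it by primes, and set $r=1/s$. Since $\varphi_{I,p}$ is uniformly bounded, \eq{main} becomes
\begin{equation}
\lim_{N\to\infty}S(k,t)=s^2\!\int G(v)\,|\varphi_v(\zeta)|^2dv,\qquad
\varphi_v(\zeta)=e^{-iv\zeta}+\int_0^\zeta h(\zeta-u)\,\frac{r''(u)}{r(u)}\,\varphi_v(u)\,du .
\eqname{thermal}
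\end{equation}
For constant $a$ this gives $S=s^2\hat G(0)$, the known long-wavelength value for hard rods~\cite{GP,GKP}. The equation for $\varphi_v$ has the form of a linearized Vlasov equation. Its kernel $h$ tends to $\sin\zeta$ as $\tau\to0$, but decays at large $\zeta$ for every $\tau>0$. This decay describes Landau damping of the emitted phonons.

\section{Short ramp}
\label{sec:ramp}

\subsection{General formulas}

Equation \eq{thermal} can be solved for a ramp from $s_0$ to $s_1$ that is short compared with the phonon period. Since the limit $N\to\infty$ has already been taken, the ramp is still slow on the atomic scale. We compress a fixed profile into $0\le\zeta\le\varepsilon$ and let $\varepsilon\to0$. The amplitude $\eta=s_0/s_1=(c_1/c_0)^{1/2}$ is arbitrary.

During the ramp, $r''/r=O(\varepsilon^{-2})$ and $h(\zeta)=\zeta+O(\zeta^3)$. Up to $O(\varepsilon^2)$, the function $\varphi_v$ therefore equals the solution of $\varphi''=(r''/r)\varphi$ with $\varphi(0)=1$ and $\varphi'(0)=-iv$, namely
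\[
\frac{r(\zeta)}{r(0)}-iv\,r(0)\,r(\zeta)\int_0^\zeta\frac{du}{r(u)^2}.
\]
It follows that
\[
\int_0^\varepsilon\frac{r''}{r}\varphi_v\,du=-iv(\eta^{-1}-1)+O(\varepsilon),\qquad
\int_0^\varepsilon u\,\frac{r''}{r}\varphi_v\,du=-(\eta-1)+O(\varepsilon).
\]
Expanding $h(\zeta-u)$ to first order in $u$ leaves an error $O(\varepsilon)$. All errors grow at most quadratically in $v$, so they are integrable against $G$. After the ramp, in the limit,
\begin{equation}
\varphi_v(\zeta)=e^{-iv\zeta}+(\eta-1)\,h'(\zeta)-iv\,(\eta^{-1}-1)\,h(\zeta).
\end{equation}
The identity $vG=-(\tau/4)\,dF/dv$ gives $\int vG\sin(v\zeta)\,dv=\tau h/2$ and $\int v^2G\,dv=\tau/2$. We obtain, at any $T>0$ and for any amplitude,
\begin{equation}
S(k,t)=s_1^2\Big[\hat G(0)+2(\eta-1)\,\hat G\,h'+(\eta-1)^2\,\hat G(0)\,h'^2+\frac\tau2(\eta^{-2}-1)\,h^2\Big],
\eqname{ramp}
\end{equation}
where the functions are evaluated at $\zeta=kc_1t$. The shape of the ramp has dropped out.

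\subsection{Physical discussion}

At $\zeta=0$, \eq{ramp} reduces to the initial value $s_0^2\hat G(0)$. At large $\zeta$ it tends to $s_1^2\hat G(0)$, the value reached in an adiabatic process. Thus every mode eventually loses both the oscillating signal and the excess population that a quadratic theory would preserve.

Because \eq{ramp} depends only on $kt$, the pattern in real space is self-similar. Apart from a contact term, a constant and periodic images, $g^{(2)}$ equals $(nc_1t)^{-1}$ times a function of $x/c_1t$. Here $g^{(2)}$ is understood at hydrodynamic resolution, that is, through its Fourier coefficients \eq{g2} at fixed $m$.

The profile becomes elementary for small $\tau$. Near $v=1$ one has $-dF/dv\simeq(2\tau)^{-1}\,{\rm sech}^2[(v-1)/\tau]$. Hence, uniformly in $\zeta$ and up to $O(\tau)$,
\[
h\simeq\Gamma(\tau\zeta)\sin\zeta,\qquad h'\simeq\frac2\tau\hat G\simeq\Gamma(\tau\zeta)\cos\zeta,\qquad
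\Gamma(u)=\frac{\pi u/2}{\sinh(\pi u/2)} .
\]
The factor $\Gamma$ is the thermal dephasing of a Fermi edge. This mechanism of phonon decay is familiar at constant coupling~\cite{Imambekov,Bouchoule}. Equation \eq{ramp} becomes
\begin{equation}
S(k,t)\simeq\frac{T}{c_0c_1}\Big\{1+\Gamma(\tau\zeta)^2\Big[\Big(\frac{c_1}{c_0}-1\Big)\cos^2\zeta+\Big(\frac{c_0}{c_1}-1\Big)\sin^2\zeta\Big]\Big\}.
\end{equation}
For $\tau\zeta\ll1$ this agrees with \eq{phonon} at $T\gg c_0k$. The phonon description fails once $t$ reaches $T_F/(Tc_1k)$.

The term proportional to $\cos2\zeta$ produces the moving peaks. The Fourier transform of $\Gamma^2$ is the convolution of $\frac12{\rm sech}^2$ with itself, which gives
\begin{equation}
\delta g^{(2)}(x,t)\simeq\frac{s_0^2}{8\,n\,c_1t}\Big(1-\frac{c_0^2}{c_1^2}\Big)\,\frac{u\coth u-1}{\sinh^2u},\qquad
u=\frac{T_F}{T}\,\frac{|x|-2c_1t}{c_1t}.
\eqname{peak}
\end{equation}
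As in~\cite{CBFR}, the peaks travel at $2c_1$ and are negative when the scattering length is reduced. They do not move rigidly, however. Their width grows as $(T/T_F)\,c_1t$, while their height decays as $1/t$ and is independent of temperature. The ratio of the width of a peak to its position therefore measures $T/T_F$, with no need to calibrate the signal strength or the ramp.

\section{Conclusions}
\label{sec:conclu}

We have derived the dynamical Casimir density correlations of a strongly interacting Bose gas from its microscopic dynamics. The exact mapping \eq{exact} leads to the formula \eq{main}, which holds for any gas parameter below close packing and any smooth modulation, with an error uniform in temperature. It establishes the pair-emission formula \eq{phonon} for $T\ll T_F$ and replaces it by \eq{thermal} at finite degeneracy. In that regime a short ramp produces the self-similar pattern \eq{ramp}.

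The mapping relies on the hard core and on one dimension, so our results do not cover soft interactions or higher dimensions. The error bound also requires fixed, though arbitrary, ratios between the wavelength, the distance traveled by sound and the ring length. Bounds uniform in $L$ at a fixed ramp duration, and the fringes on the interatomic scale, remain open. Equation \eq{exact} applies to both problems.

\end{document}
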